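\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
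\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Rigidity of groupoid algebras for \\
products of shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Matui's classification of products of \'etale groupoids
of one-sided shifts of finite type
by starting from an isomorphism of their Steinberg algebras
which need not preserve the diagonal.
Over an algebraically closed field,
every Morita equivalence between two such algebras is shown to be
a tensor product of Morita equivalences of the factors.
Over an arbitrary field, the ring structure therefore determines
all of Matui's invariant, except possibly the signs of the determinants.
Over $\C$ the signs are recovered from the involution:
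two product groupoids are isomorphic
if and only if their $*$-algebras are isomorphic.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An irreducible one-sided shift of finite type with matrix $A$ gives rise to
an \'etale groupoid $\G_A$ on a Cantor set, called an SFT groupoid.
K. Matsumoto and H. Matui \cite{MM14} classified these groupoids
by the Bowen-Franks group, a distinguished element of it, and $\det(\id-A)$.
Matui \cite{M16} then classified the products
$\G=\G_{A_1}\times\dots\times\G_{A_n}$.
The invariant consists of the Bowen-Franks groups and the determinants
of the factors,
together with the tensor product of the distinguished elements
(Theorem \ref{Matui}).
His theorem also classifies the topological full groups $[[\G]]$,
among which are the higher dimensional Thompson groups.

The $C^*$-algebra of $\G$ forgets most of this invariant.
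It does not even remember $n$,
because $\mathcal{O}_2\otimes\mathcal{O}_2\cong\mathcal{O}_2$.
Between the groupoid and the $C^*$-algebra lies
the Steinberg algebra $K[\G]$ over a field $K$,
which here is a tensor product of Leavitt path algebras.
Together with its diagonal subalgebra it determines $\G$ (\cite{ABHS,St19}).
Thus Matui's theorem classifies the algebras $K[\G]$
up to diagonal-preserving isomorphism.
Much less is available without the diagonal.
P. Ara and G. Corti\~nas \cite{AC} proved that
the number of factors is a Morita invariant.
Matrix rings over tensor powers of a single Leavitt algebra
are treated in \cite{DMP}.
For one factor,
R. Johansen and A. P. W. S{\o}rensen \cite{JS} showed that
a $*$-isomorphism over $\Z$ preserves the determinant.
The reason is that it automatically preserves the diagonal,
which is false over $\C$.
Recently B. Bilich and A. Dor-On \cite{BD} classified
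Leavitt path algebras of finite graphs up to graded Morita equivalence.

In this paper we assume neither a diagonal nor a grading.
Our main result says that, over an algebraically closed field,
every invertible bimodule between two algebras of the form $K[\G]$ is,
after a permutation of the factors,
a tensor product of invertible bimodules between the factors
(Theorem \ref{split}).
Hence the factors are unique up to Morita equivalence,
and the Picard group of a tensor power is a wreath product
(Corollary \ref{Picard}).
It follows that, over any field,
a ring isomorphism $K[\G]\cong K[\H]$ implies
all the conditions of Matui's theorem, including the one on the unit class,
except possibly the equality of the signs of the determinants
(Theorem \ref{anyfield}).
We recover the signs from the involution (Theorem \ref{sign}) and conclude that
\[
\C[\G]\cong\C[\H]\ \text{ as $*$-algebras}
\quad\Longleftrightarrow\quad\G\cong\H
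\]
for all finite products $\G,\H$ of SFT groupoids (Theorem \ref{star}).
We do not know whether the involution can be dropped from this statement.
Already for one factor
this is the algebraic Kirchberg-Phillips problem \cite{ALPS},
and Theorem \ref{anyfield} shows that products cause no further difficulty.

The proof of the splitting theorem uses Hochschild homology, as \cite{AC} does,
but with arbitrary coefficients.
The top homology is represented by a bimodule $\Theta$,
the inverse dualizing bimodule of M. Van den Bergh \cite{VdB}.
We recover each tensor factor from a canonical quotient of $\Theta$.
The last step is an algebraic form of Popa's intertwining technique,
which was used for unique prime factorization of $\mathrm{II}_1$ factors
in \cite{OP}.
For the signs we compare two orientations of
a family of finite-dimensional real complexes.
The finiteness needed there comes from ideas of J. Lewin \cite{Le} and
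of P. Ara and M. Brustenga \cite{AB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{SFT groupoids}

Let $(\cV,\cE)$ be a finite directed graph with adjacency matrix $A$.
A path $\mu$ has initial vertex $i(\mu)$, terminal vertex $t(\mu)$
and length $|\mu|$.
Vertices are paths of length zero.
All adjacency matrices in this paper are irreducible
and are not permutation matrices.
Thus some vertex emits at least two edges,
and the Perron eigenvalue is greater than one.
We write $\G_A$ for the groupoid of the one-sided edge shift
(\cite[Section 5.1]{M16}).
Put $\BF(A^t)=\Z^\cV/(\id-A^t)\Z^\cV$,
and let $u_A$ be the class of $(1,\dots,1)$.
The number $|\det(\id-A)|$ is the order of $\BF(A^t)$ if this is finite,
and is zero otherwise.

\begin{theorem}[{\cite[Theorem 5.12]{M16}}]\label{Matui}
The groupoids $\G_{A_1}\times\dots\times\G_{A_m}$ and
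$\G_{B_1}\times\dots\times\G_{B_n}$ are isomorphic if and only if
$m=n$ and there are a permutation $\sigma$ and isomorphisms
$\phi_i:\BF(A_i^t)\to\BF(B_{\sigma(i)}^t)$ such that
\begin{equation}\label{unit}
\phi_1(u_{A_1})\otimes\dots\otimes\phi_n(u_{A_n})
=u_{B_{\sigma(1)}}\otimes\dots\otimes u_{B_{\sigma(n)}}
\end{equation}
and $\det(\id-A_i)=\det(\id-B_{\sigma(i)})$ for all $i$.
\end{theorem}

\subsection{Leavitt path algebras}

Let $K$ be a field.
Algebras, bimodules and Morita equivalences are $K$-linear,
and unadorned tensor products of vector spaces are over $K$.
For subspaces of an algebra, juxtaposition denotes the span of the products.

The Steinberg algebra $K[\G]$ is the convolution algebra of
locally constant compactly supported functions $\G\to K$.
We have $K[\G\times\H]=K[\G]\otimes K[\H]$.
The algebra $\C[\G]$ is a dense $*$-subalgebra of $C^*_r(\G)$.
The algebra $R=L_K(A)=K[\G_A]$ is the Leavitt path algebra of the graph.
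It is presented by orthogonal idempotents $p_v$ ($v\in\cV$) with sum $1$ and
elements $s_e=p_{i(e)}s_ep_{t(e)}$, $s_e^*=p_{t(e)}s_e^*p_{i(e)}$ ($e\in\cE$),
subject to
\[
s_e^*s_f=\delta_{e,f}\,p_{t(e)},\qquad\sum_es_es_e^*=1.
\]
We use the following standard facts (\cite{AAS}).
The algebra $R$ is $\Z$-graded by $\deg s_e=1$, $\deg s_e^*=-1$.
The monomials $s_\mu s_\nu^*$ with $t(\mu)=t(\nu)$ and
with prescribed lengths $|\mu|,|\nu|$ are linearly independent.
Every homogeneous element is a combination of such monomials,
provided the lengths are large and have the right difference.
The algebra $R$ is simple with center $K$,
and hence so is any tensor product of such algebras and their opposites.
The classes $[p_v]$ identify $K_0(R)$ with $\BF(A^t)$,
and $[1]$ corresponds to $u_A$.
We shall often use that
a nonzero projective module over a simple ring is a generator.

Let $\Lambda_+$ be the span of all $s_\mu$,
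and $J_+$ the span of those with $|\mu|\geq1$.
Define $\Lambda_-$ and $J_-$ in the same way from the $s_\mu^*$.
The algebras $\Lambda_\pm$ are path algebras, and so they are hereditary.
For every $r\in R$,
\begin{equation}\label{absorb}
J_-^kr\subset\Lambda_-\quad\text{and}\quad rJ_+^k\subset\Lambda_+
\qquad\text{for all large $k$. }
\end{equation}

\begin{lemma}\label{flat}
The right $\Lambda_-$-module $R$ is flat.
For a left $\Lambda_-$-module $V$,
the kernel of $V\to R\otimes_{\Lambda_-}V$ consists of
the elements killed by a power of $J_-$.
\end{lemma}
\begin{proof}
The module $R$ is the increasing union of the projective modules
$\bigoplus_{|\mu|=k}s_\mu\Lambda_-$.
At the $k$-th stage, $1\otimes v=\sum_{|\mu|=k}s_\mu\otimes s_\mu^*v$.
\end{proof}

\begin{lemma}\label{Kinj}
The product map
$\bigotimes_i\BF(A_i^t)\to K_0\bigl(\bigotimes_iL_K(A_i)\bigr)$
is injective.
\end{lemma}
\begin{proof}
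For any $K$-algebra $D$,
homotopy $K$-theory has a long exact sequence
\[
KH_q(D)^\cV\xrightarrow{\id-A^t}KH_q(D)^\cV\to KH_q(D\otimes L_K(A))
\to KH_{q-1}(D)^\cV,
\]
in which the middle map is induced by the $p_v$ (\cite[Theorem 8.6]{ABC}).
By induction on the number of factors,
$KH_q(\bigotimes_iL_K(A_i))$ vanishes for $q<0$ and
equals $\bigotimes_i\BF(A_i^t)$ for $q=0$.
The map $K_0\to KH_0$ is then a left inverse of the product map.
\end{proof}

\subsection{Hochschild homology}

For an algebra $D$ put $D^e=D\otimes D^{\mathrm{op}}$,
$HH_*(D,M)=\Tor^{D^e}_*(M,D)$, $HH_*(D)=HH_*(D,D)$ and
$HH^*(D)=\Ext_{D^e}^*(D,D)$.
The Yoneda algebra $HH^*(D)$ acts on $HH_*(D,M)$.
An invertible bimodule $X$ gives an equivalence
$M\mapsto X^{-1}\otimes_DM\otimes_DX$ of bimodule categories,
and all these structures are preserved by it.

\begin{lemma}\label{resolution}
Let $R=L_K(A)$ and $\Phi(a\otimes b)=\sum_eas_e\otimes s_e^*b$.
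Then
\[
0\longrightarrow R\otimes R\xrightarrow{1-\Phi}R\otimes R
\longrightarrow R\longrightarrow0
\]
is exact, the last map being the multiplication.
In particular, $R$ is hereditary.
\end{lemma}
\begin{proof}
Since $\Phi$ raises the degree of the first tensor factor,
$1-\Phi$ is injective.
Its image is killed by the multiplication.
For $r=p_v,s_f,s_f^*$ the defining relations give
$ar\otimes b\equiv a\otimes rb$ modulo this image.
Hence the cokernel is $R\otimes_RR=R$.
\end{proof}

It follows that $HH_1(R,M)$ and $HH_0(R,M)$ are
the kernel and the cokernel of $1-T:M\to M$, where
\[
T(m)=\sum_es_e^*ms_e.
\]
Also $HH^0(R)=K$, $HH^q(R)=0$ for $q\geq2$,
and $HH^1(R)$ is a quotient of $\Hom_{R^e}(R\otimes R,R)=R$.
Up to a fixed sign,
the class of $a\in R$ in $HH^1(R)$ sends $c\in HH_1(R)=\Ker(1-T)$ to
$[ac]\in HH_0(R)=R/[R,R]$.

The next lemma is immediate from the relations
(compare \cite[Section 4]{AC}).
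We write $K^\cV$ for the span of the $p_v$.

\begin{lemma}\label{T}
The map $T$ preserves $J_+$, $K^\cV$ and $J_-$,
and is locally nilpotent on $R/(J_+\oplus K^\cV\oplus J_-)$.
It acts on $K^\cV$ as $A^t$.
On $J_+$ it rotates the closed paths and kills the other paths.
In particular, $HH_0(R)\neq0$ and $HH_1(R)$ is infinite-dimensional.
\end{lemma}

Let $\sR=R_1\otimes\dots\otimes R_n$ with $R_i=L_K(A_i)$.
The tensor product of the resolutions above is
a finite free resolution of $\sR$ of length $n$.
Hence $HH^*(\sR)=\bigotimes_iHH^*(R_i)$ and
$HH_*(\sR)=\bigotimes_iHH_*(R_i)$,
compatibly with products and actions up to Koszul signs
(\cite[Chapter XI]{CE}).
Moreover, naturally in the bimodule $M$,
\begin{equation}\label{top}
HH_n(\sR,M)=\{m\in M\mid T_1m=\dots=T_nm=m\},
\end{equation}
where $T_i$ is the operator $T$ of $R_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
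\section{Morita equivalences of tensor products}

\subsection{The bimodule $\Theta$}

Let $R=L_K(A)$.
Define
\[
\Psi(a\otimes b)=\sum_eas_e^*\otimes s_eb,\qquad
\Theta_R=(R\otimes R)/\Ima(1-\Psi).
\]
Then $\Hom_{R^e}(\Theta_R,M)=HH_1(R,M)$,
where $m$ corresponds to $a\otimes b\mapsto amb$.
We call $\bigoplus_vRp_v\otimes p_vR$ the diagonal part of $R\otimes R$.
It contains the image of $\Psi$.

\begin{lemma}\label{Theta}
\begin{enumerate}
\item The bimodule maps $\Theta_R\to R$ separate the points of $\Theta_R$.
\item $\Theta_R$ contains a nonzero projective sub-bimodule.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
Suppose that $\xi\in\Theta_R$ is killed by every $c\in HH_1(R)$.
Both $\Theta_R$ and $HH_1(R)$ are graded,
so we may assume that $\xi$ is homogeneous.
The map $\Psi$ changes the bidegree by $(-1,1)$.
Applying suitable powers of it to the components of a representative,
we represent $\xi$ by an element of the diagonal part having a single bidegree.
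Write this element as
\[
\sum\lambda(\alpha,\beta,\gamma,\delta)\,
s_\alpha s_\beta^*\otimes s_\gamma s_\delta^*,
\]
where each of the four lengths is fixed,
$t(\alpha)=t(\beta)$, $i(\beta)=i(\gamma)$ and $t(\gamma)=t(\delta)$.
Fix one quadruple $(\alpha,\beta,\gamma,\delta)$.

Take a vertex emitting two edges, a simple cycle $\kappa$ based at it,
and an edge $f$ leaving it which is not on $\kappa$.
Let $\omega=\omega_1\kappa^Nf\omega_2$ be a path from $t(\beta)$ to $i(\beta)$,
with $\omega_1,\omega_2$ fixed and $N$ large.
The word $\kappa^Nf$ occurs only once in the cyclic word $\beta\omega$.
Indeed, for reasons of length the blocks $\kappa^N$ of two occurrences overlap.
Each is followed by an edge not on $\kappa$, so they end at the same place.
Therefore $\beta\omega$ is the only one of its rotations which ends in $\omega$.

Let $c$ be the sum of $s_w$ over the rotations $w$ of $\beta\omega$.
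By Lemma \ref{T}, $c\in HH_1(R)$.
The coefficient of $s_{\alpha\omega\gamma}s_\delta^*$ in the image of $\xi$
under $c$ is exactly $\lambda(\alpha,\beta,\gamma,\delta)$.
Hence all the coefficients vanish.

(2)
Let $e\neq f$ be edges with $i(e)=i(f)$.
The bimodule $Z=Rs_e^*\otimes s_fR\cong Rp_{t(e)}\otimes p_{t(f)}R$ is
projective.
Suppose $(1-\Psi)\eta\in Z$.
Then $\eta$ lies in the diagonal part.
Put $\Gamma(a\otimes b)=\sum_gas_g\otimes s_g^*b$,
where $g$ runs over a set containing
exactly one edge into each vertex.
We have $\Gamma(Z)=0$ and $\Gamma\Psi\eta=\eta$, and so $\Gamma\eta=\eta$.
As $\Gamma$ raises the degree of the first factor, $\eta=0$.
Thus $Z$ embeds in $\Theta_R$.
\end{proof}

\begin{lemma}\label{density}
Let $c_1,\dots,c_k\in HH_1(R)$ be linear independent and
let $h_1,\dots,h_k\in HH_0(R)$.
There is $\delta\in HH^1(R)$ such that $\delta c_j=h_j$ for all $j$.
In particular, $HH^1(R)$ is infinite-dimensional.
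\end{lemma}
\begin{proof}
The $R^e$-module $R$ is simple with endomorphism ring $K$.
By the Jacobson density theorem there are $x_l,y_l\in R$ such that
$\sum_lx_lc_jy_l$ represents $h_j$ for every $j$.
Then $a=\sum_ly_lx_l$ satisfies $[ac_j]=h_j$.
The last assertion follows from Lemma \ref{T}.
\end{proof}

\subsection{A splitting theorem}

In this subsection,
\[
\sR=R_1\otimes\dots\otimes R_m,\qquad\sS=S_1\otimes\dots\otimes S_n,
\]
where $R_i=L_K(A_i)$ and $S_j=L_K(B_j)$,
and $X$ is an invertible $\sR$-$\sS$-bimodule.

\begin{lemma}\label{cup}
We have $m=n$, and there is a permutation $\sigma$ such that
the isomorphism $HH^1(\sR)\cong HH^1(\sS)$ induced by $X$ carries
$HH^1(R_i)$ onto $HH^1(S_{\sigma(i)})$.
\end{lemma}
\begin{proof}
We have $HH^1(\sR)=\bigoplus_iHH^1(R_i)$.
The product of $\delta=(\delta_i)$ and $\eta=(\eta_i)$ vanishes if and only if
$\delta_i\otimes\eta_j=\eta_i\otimes\delta_j$ for all $i<j$.
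If $\delta$ has two nonzero components, this forces $\eta\in K\delta$.
If $\delta_i$ is the only nonzero component, it says that $\eta\in HH^1(R_i)$.
So the summands $HH^1(R_i)$ are precisely
the annihilators of nonzero elements which have dimension greater than one.
The same description holds for $\sS$.
\end{proof}

We renumber the $S_j$ so that $\sigma$ is the identity.

\begin{lemma}\label{isotypic}
For each $i$,
the $S_i$-bimodule $X^{-1}\otimes_{R_i}X$ is a direct sum of copies of $S_i$,
and the $R_i$-bimodule $X\otimes_{S_i}X^{-1}$ is
a direct sum of copies of $R_i$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first assertion.
Write $\sR=R\otimes R'$ with $R=R_i$, and put
\[
\Theta_{R'}=\bigotimes_{j\neq i}\Theta_{R_j},\qquad
C_{R'}=\bigotimes_{j\neq i}HH_1(R_j).
\]
Use the same notation for $\sS=S\otimes S'$.
Let $\mathcal{F}(M)=X^{-1}\otimes_\sR M\otimes_\sR X$.
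By \eqref{top},
$\Theta_R\otimes\Theta_{R'}$ represents the functor $HH_n(\sR,-)$.
Hence $\mathcal{F}(\Theta_R\otimes\Theta_{R'})\cong\Theta_S\otimes\Theta_{S'}$,
compatibly with the isomorphism
\begin{equation}\label{HHn}
HH_1(R)\otimes C_{R'}=HH_n(\sR)\cong HH_n(\sS)=HH_1(S)\otimes C_{S'}.
\end{equation}

The subspace of $HH_n(\sR)$ killed by a subset $E\subset HH^1(R)$ is
$E^\perp\otimes C_{R'}$, where $E^\perp=\{c\in HH_1(R)\mid Ec=0\}$.
By Lemma \ref{density}, every line $Kc$ is of the form $E^\perp$.
Thus the minimal nonzero subspaces arising in this way are
the $c\otimes C_{R'}$ with $c\neq0$.
By Lemma \ref{cup}, \eqref{HHn} carries $c\otimes C_{R'}$ onto
$d\otimes C_{S'}$ for some nonzero $d\in HH_1(S)$.

Regard the elements of $c\otimes C_{R'}$ as
maps $\Theta_R\otimes\Theta_{R'}\to\sR$.
The map $c:\Theta_R\to R$ is onto, because $R$ is simple.
By Lemma \ref{Theta} (1),
the elements of $C_{R'}$ separate the points of $\Theta_{R'}$.
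So the quotient of $\Theta_R\otimes\Theta_{R'}$
by the common kernel of $c\otimes C_{R'}$ is $R\otimes\Theta_{R'}$.
The same holds for $\sS$, and we obtain
\[
\mathcal{F}(R\otimes\Theta_{R'})\cong S\otimes\Theta_{S'}.
\]

By Lemma \ref{Theta} (2), $\Theta_{R'}$ contains
a nonzero projective module over the simple ring $(R')^e$.
Hence the free bimodule $R'\otimes R'$ embeds in $\Theta_{R'}^{\oplus k}$
for some $k$.
Consequently $\sR\otimes_R\sR\cong R\otimes(R'\otimes R')$ embeds in
$(R\otimes\Theta_{R'})^{\oplus k}$.
Applying $\mathcal{F}$,
we see that $X^{-1}\otimes_RX$ embeds in $(S\otimes\Theta_{S'})^{\oplus k}$.
As an $S$-bimodule, the latter is a direct sum of copies of
the simple bimodule $S$.
So is every sub-bimodule of it.
\end{proof}

\begin{theorem}\label{split}
Let $K$ be algebraically closed, and let $X$ be an invertible bimodule between
$L_K(A_1)\otimes\dots\otimes L_K(A_m)$ and
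$L_K(B_1)\otimes\dots\otimes L_K(B_n)$.
Then $m=n$, and there are a permutation $\sigma$ and
invertible $L_K(A_i)$-$L_K(B_{\sigma(i)})$-bimodules $Y_i$ such that
\[
X\cong Y_1\otimes\dots\otimes Y_n.
\]
The permutation and the isomorphism classes of the $Y_i$ are unique.
\end{theorem}
\begin{proof}
We keep the notation above, with $i$ fixed, $R=R_i$ and $S=S_i$.
The bimodules $X$ and $X^{-1}$ are projective over $R$ and over $S$.

By Lemma \ref{isotypic} there is a nonzero $\zeta\in X^{-1}\otimes_RX$ with
$s\zeta=\zeta s$ for all $s\in S$.
Put
\[
Z=\{(\psi\otimes\id)(\zeta)\mid\psi\in\Hom_R(X^{-1},R)\}\subset X.
\]
Let $(x_\iota,\psi_\iota)$ be a dual basis of the right $R$-module $X^{-1}$.
Only finitely many $z_\iota=(\psi_\iota\otimes\id)(\zeta)$ are nonzero,
and $\zeta=\sum x_\iota\otimes z_\iota$.
Hence $Z=\sum Rz_\iota$ is a nonzero finitely generated left $R$-module.
Since $(\psi\otimes\id)(\zeta)s=(\psi\otimes\id)(s\zeta)\in Z$,
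it is an $R$-$S$-sub-bimodule.
In the same way, $X^{-1}$ has a nonzero $S$-$R$-sub-bimodule $Z'$
which is finitely generated as a left $S$-module.

As $R$ is hereditary and simple,
the right $R$-module $Z'$ is a projective generator.
So $Z'\otimes_R-$ is exact and faithful,
and $Z'\otimes_RZ$ embeds in $X^{-1}\otimes_RX$.
It is therefore a direct sum of copies of the bimodule $S$.
The sum is finite,
since $Z'\otimes_RZ$ is finitely generated as a left $S$-module.
It follows that the bimodule $Z$ has finite length.
Let $Y_i\subset Z$ be a simple sub-bimodule.
Its endomorphism ring is a division algebra which embeds in
$\End_{S^e}(Z'\otimes_RY_i)$, a matrix algebra over $K$.
Since $K$ is algebraically closed, $\End(Y_i)=K$.

The sum of all $R$-$S$-sub-bimodules of $X$ isomorphic to $Y_i$ is
stable under $R'$ and $S'$.
It equals $X$, because an invertible bimodule between simple rings is simple.
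Thus $X\cong Y_1\otimes\Hom(Y_1,X)$.
For $i\geq2$, the $R_i$-$S_i$-bimodule $\Hom(Y_1,X)$ embeds in $X$,
so it is again a direct sum of copies of $Y_i$.
Repeating the argument, we get $X\cong Y_1\otimes\dots\otimes Y_n\otimes W$
for a vector space $W$.
The simplicity of $X$ gives $\dim W=1$.

Write $X=Y_i\otimes Y'$.
The modules $Y_i$ over $S$ and $Y'$ over $S'$ are projective,
being direct summands of $X$.
They are finitely generated because $X$ is finitely generated over $\sS$.
Hence $\End_\sS(X)=\End_S(Y_i)\otimes\End_{S'}(Y')$.
The map from $R\otimes R'$ to this algebra is bijective,
and therefore so is $R\to\End_S(Y_i)$.
As $S$ is simple, $Y_i$ is invertible.

Finally, $\sigma$ is determined by the action of $X$ on $HH^1$,
and $Y_i$ is the only simple $R_i$-$S_{\sigma(i)}$-sub-bimodule of $X$
up to isomorphism.
\end{proof}

Let $\Pic(D)$ be the group of isomorphism classes of invertible $D$-bimodules.

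\begin{corollary}\label{Picard}
If $K$ is algebraically closed, then
$\Pic(L_K(A)^{\otimes n})$ is the wreath product of
$\Pic(L_K(A))$ with the symmetric group of degree $n$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sign of the determinant}

In this section $R=L_\C(A)$ and $S=L_\C(B)$.
Objects belonging to $S$ carry a tilde:
$\tilde s_f$, $\tilde\Lambda_\pm$, $\tilde J_\pm$, $\tilde T$.
We call an invertible $R$-$S$-bimodule $Y$ \emph{hermitian}
if the involutions of $R$ and $S$ extend to an involution of
the linking algebra
\[
\End_S(Y\oplus S)=\begin{bmatrix}R&Y\\Y^{-1}&S\end{bmatrix}.
\]
We fix a hermitian bimodule $Y$ and compute in its linking algebra.
Thus $Y^{-1}=Y^*$.
Our goal is to show that $\det(\id-A)=\det(\id-B)$.

\subsection{Bounded cancellation}

\begin{lemma}\label{cancel}
For finite-dimensional subspaces $F_1\subset Y$ and $F_2\subset Y^*$,
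there is $N$ such that $J_-^NF_1\tilde\Lambda_-F_2\subset\Lambda_-$.
\end{lemma}
\begin{proof}
We may assume that a basis $g_1,\dots,g_k$ of $F_2$ generates
the left $S$-module $Y^*$.
Let $V$ be a finite-dimensional left $\Lambda_-$-module and
put $M=R\otimes_{\Lambda_-}V$.
By \eqref{absorb} and the identity $\sum_{|\mu|=j}s_\mu s_\mu^*=1$,
every submodule of $M$ is generated by its intersection with $1\otimes V$.
So $M$ has finite length,
and so does the $S$-module $\tilde M=Y^*\otimes_RM=Y^*\otimes_{\Lambda_-}V$.

The module $\tilde M$ is a quotient of $S^k\otimes V$.
Its relations come from a finite presentation of $Y^*$ and from
the identities $g_lr\otimes v=g_l\otimes rv$,
where $r$ is one of the finitely many generators of $\Lambda_-$.
Their coefficients lie in
a finite-dimensional subspace of $S$ independent of $V$.
We may replace each relation $\rho$ by
the relations $\tilde s_\mu^*\rho$ with $|\mu|=j$, for a fixed large $j$.
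Thus $\tilde M=S\otimes_{\tilde\Lambda_-}W$,
where $W$ is the quotient of the free module $\tilde\Lambda_-^k\otimes V$
by relations involving only paths of length at most $d$.
The number $d$ does not depend on $V$.

We now use Lewin's argument \cite{Le}.
Order the monomials of the free module
by length and then lexicographically.
We may assume that each relation is fixed by
left multiplication by a vertex idempotent.
After reducing the relations against each other,
no leading monomial is a left multiple of another,
and the lengths are still at most $d$.
Then the normal monomials,
namely those which are not left multiples of a leading monomial,
form a basis of $W$.
A nonzero left multiple of a normal monomial of length $d$ by a path is normal.
So the normal monomials of length $d$ generate
a projective submodule $W_0\subset W$.
By Lemma \ref{flat}, $S\otimes_{\tilde\Lambda_-}W_0$ is
a projective submodule of $\tilde M$.
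The simple ring $S$ is not artinian,
so it has no nonzero projective module of finite length.
Hence there are no normal monomials of length $d$.

Let $G\subset\tilde\Lambda_-$ be the span of the paths of length less than $d$.
We have shown that
$F_1\tilde\Lambda_-F_2\cdot(1\otimes V)\subset F_1GF_2\cdot(1\otimes V)$ in $M$.
Choose $N$ with $J_-^NF_1GF_2\subset\Lambda_-$.
Then each $r\in J_-^NF_1\tilde\Lambda_-F_2$ preserves $1\otimes V$
for every $V$.
It remains to see that this forces $r\in\Lambda_-$.

Let $\Lambda_{<l}\subset\Lambda_-$ be
the span of the paths of length less than $l$.
Choose $j<l$ such that $s_\mu^*r\in\Lambda_{<l}$ whenever $|\mu|=j$.
We define a $\Lambda_-$-module $V=\Lambda_{<l}\oplus V_1$,
where $V_1$ is a finite-dimensional $\C^\cV$-module.
On $\Lambda_{<l-1}$ the $s_e^*$ act by left multiplication.
On the sum of $V_1$ and the span of the paths of length $l-1$,
they act by jointly injective maps into $V_1$.
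Such maps exist if
the dimension vector $a$ of $V_1$ has all entries of $Aa-a$ large enough,
which can be arranged as the Perron eigenvalue exceeds one.
By Lemma \ref{flat}, $V$ embeds in $M$.

Write $r(1\otimes1)=1\otimes w$ with $w\in V$,
and let $w_0$ be the component of $w$ in $\Lambda_{<l-j}$.
For $|\mu|=j$ we have $s_\mu^*r=s_\mu^*w$ in $V$,
and $s_\mu^*(w-w_0)\in V_1$.
Hence $s_\mu^*r=s_\mu^*w_0$ for all such $\mu$, and $r=w_0\in\Lambda_-$.
\end{proof}

\begin{lemma}\label{lattice}
There are a $\Lambda_+$-$\tilde\Lambda_+$-sub-bimodule $Y_+^0$ and
a $\Lambda_-$-$\tilde\Lambda_-$-sub-bimodule $Y_-^0$ of $Y$
such that the following hold,
where $Y_+^1=J_+Y_+^0$ and $Y_-^1=Y_-^0\tilde J_-$.
\begin{enumerate}
\item $Y_+^0(Y_-^0)^*\subset J_+$, $(Y_-^0)^*Y_+^0\subset\tilde J_+$ and
$Y_+^0\cap Y_-^0=0$.
\item For each $y\in Y$, we have $J_-^ky\subset Y_-^1$ and
$y\tilde J_+^k\subset Y_+^1$ for all large $k$.
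\item Some $\Lambda_-$-$\tilde\Lambda_+$-sub-bimodule $U\subset Y$ contains
$Y_+^0+Y_-^0$ and has $\dim U/(Y_+^1+Y_-^1)<\infty$.
\item There are a $\tilde\Lambda_+$-$\Lambda_+$-sub-bimodule $P\subset Y^*$ and
finitely many $x_k\in P$, $y_k\in Y$ such that
$\sum_kx_ky_k=1_S$ and $y_kP\subset\Lambda_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite-dimensional $F\subset Y$ with $1_R\in FF^*$ and $1_S\in F^*F$.
Put
\[
I=\{y\in Y\mid y\tilde\Lambda_-F^*\subset\Lambda_-\},\qquad
\tilde I=\{z\in Y^*\mid z\Lambda_-F\subset\tilde\Lambda_-\}.
\]
Then $I$ is a $\Lambda_-$-$\tilde\Lambda_-$-bimodule and
$\tilde I$ is a $\tilde\Lambda_-$-$\Lambda_-$-bimodule.
By Lemma \ref{cancel}, applied to $Y$ and to $Y^*$, there is $N$ such that
\[
J_-^NF\subset I\subset\Lambda_-F,\qquad
\tilde J_-^NF^*\subset\tilde I\subset\tilde\Lambda_-F^*.
\]
Hence $I\tilde I\subset\Lambda_-$ and $\tilde II\subset\tilde\Lambda_-$.
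Since $RJ_-=R$ and $S\tilde J_-=S$,
we also have $RI=Y$ and $S\tilde I=Y^*$.
Define
\[
Y_+^0=\tilde I^*,\qquad Y_-^0=J_-^{N+1}I\tilde J_-.
\]

(1)
The two inclusions are the adjoints of
$Y_-^0\tilde I\subset J_-$ and $\tilde IY_-^0\subset\tilde J_-$.
From $Y_+^0F^*J_+^N\subset(I\tilde I)^*\subset\Lambda_+$ we see that
$Y_+^0F^*$ lies in degrees at least $-N$.
On the other hand $Y_-^0F^*\subset J_-^{N+1}$.
So any $y\in Y_+^0\cap Y_-^0$ satisfies $yF^*=0$, which gives $y=0$.

(2)
We have $RY_-^1=Y$ and $Y_+^1S=Y$.
Now apply \eqref{absorb}.

(3)
The bimodule $U=\Lambda_-F\tilde\Lambda_+$ contains $Y_\pm^0$.
By (2), $\Lambda_-F=Y_-^1+G$ for some finite-dimensional $G$.
Since $Y_-^1\tilde s_f\subset Y_-^0\subset Y_-^1+G$,
the space $Y_-^1+G\tilde\Lambda_+$ is a right $\tilde\Lambda_+$-module.
Hence it equals $U$.
By (2) again, $G\tilde\Lambda_+$ is finite-dimensional modulo $Y_+^1$.

(4)
The left $\Lambda_-$-module $I$ is finitely generated,
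as $I/J_-^NF$ is finite-dimensional.
Right multiplication by a basis of $F^*$ embeds $I$ in
a free $\Lambda_-$-module.
So $I$ is projective, and by Lemma \ref{flat}
the surjection $R\otimes_{\Lambda_-}I\to Y$ is injective.
Therefore every $\Lambda_-$-linear map $I\to\Lambda_-$ is
right multiplication by an element of $Y^*$.
A dual basis of $I$ gives $a_k\in I$ and $b_k\in Y^*$ with
$Ib_k\subset\Lambda_-$ and $\sum_kb_ka_k=1_S$.
Take $P=I^*$, $x_k=a_k^*$ and $y_k=b_k^*$.
\end{proof}

\subsection{A family of complexes}

On $Y\otimes Y^*$ consider the operators
\[
\cT(a\otimes b)=\sum_es_e^*a\otimes bs_e,\qquad
\tilde\cT(a\otimes b)=\sum_fa\tilde s_f\otimes\tilde s_f^*b.
\]
They commute with each other and
with the conjugation $a\otimes b\mapsto b^*\otimes a^*$.
Put $m(a\otimes b)=ab\in R$ and $\tilde m(a\otimes b)=ba\in S$.
By Lemma \ref{resolution},
$1-\tilde\cT$ is injective and $m$ identifies its cokernel with $R$.
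Likewise $1-\cT$ is injective and $\tilde m$ identifies its cokernel with $S$.
We have $m\cT=Tm$ and $\tilde m\tilde\cT=\tilde T\tilde m$.

Let $\cK$ be the Koszul complex over $\C[\lambda,\tilde\lambda]$ of
the pair $(1-\lambda\cT,1-\tilde\lambda\tilde\cT)$.
It has four terms $\cK^{ij}=(Y\otimes Y^*)[\lambda,\tilde\lambda]$,
$i,j\in\{0,1\}$, in degree $i+j$.
The first operator lowers $i$ and the second lowers $j$.
The conjugation extends to $\cK$, fixing $\lambda$ and $\tilde\lambda$.
From now on we omit the polynomial variables from the terms of a complex.

Since $s_e^*Y_+^1\subset Y_+^0$ and $Y_-^1\tilde s_f\subset Y_-^0$, the spaces
\[
\cN_+^{ij}=Y_+^i\otimes(Y_-^j)^*,\qquad\cN_-^{ij}=Y_-^j\otimes(Y_+^i)^*
\]
form subcomplexes $\cN_\pm\subset\cK$.
They have zero intersection and are exchanged by the conjugation.
Let $\cQ$ be the mapping cone of $\cN_+\oplus\cN_-\to\cK$,
and let $\cQ_\R$ be its conjugation-fixed part.
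A complex is called perfect if it is quasi-isomorphic to
a bounded complex of finitely generated projective modules.
All our complexes are bounded complexes of free modules,
so quasi-isomorphisms between them survive specialization of the variables.

\begin{lemma}\label{perfect}
The complex $\cQ_\R$ is perfect over $\R[\lambda,\tilde\lambda]$.
\end{lemma}
\begin{proof}
Let $\cK_U\subset\cK$ be the subcomplex with terms $U\otimes U^*$.
By Lemma \ref{lattice} (2),
$\cT$ is locally nilpotent on $(Y\otimes Y^*)/(U\otimes U^*)$.
So $\cK/\cK_U$ is acyclic,
and $\cQ$ is quasi-isomorphic to $\cK_U/(\cN_+\oplus\cN_-)$.
Define subcomplexes $\cD_\pm\subset\cK_U$ by
\[
\cD_+^{ij}=Y_+^i\otimes U^*+U\otimes(Y_+^i)^*,\qquad
\cD_-^{ij}=Y_-^j\otimes U^*+U\otimes(Y_-^j)^*.
\]
By Lemma \ref{lattice} (2),
$\tilde\cT$ is locally nilpotent on the terms of $\cK_U/\cD_+$,
and $\cT$ is locally nilpotent on those of $\cK_U/\cD_-$.
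Hence both quotients are acyclic.

Write $U=Y_+^i\oplus W^{ij}\oplus Y_-^j$ as a vector space,
with $W^{ij}$ finite-dimensional.
This decomposition shows that $\cD_+\cap\cD_-=\cN_+\oplus\cN_-$ and that
$\cK_U/(\cD_++\cD_-)$ has the terms $W^{ij}\otimes(W^{ij})^*$.
The exact sequence
\[
0\to\cK_U/(\cD_+\cap\cD_-)\to\cK_U/\cD_+\oplus\cK_U/\cD_-
\to\cK_U/(\cD_++\cD_-)\to0
\]
shows that $\cQ$ is quasi-isomorphic to a shift of this finite complex.
All the maps used commute with the conjugation.
\end{proof}

Let $\cC$ be the two-term complex $1-\lambda T:R\to R$ over $\C[\lambda]$.
Let $\cC_+$, $\cC_0$, $\cC_-$ be its subcomplexes
with terms $J_+$, $\C^\cV$, $J_-$.
By Lemma \ref{T}, the inclusion of $\cC_+\oplus\cC_0\oplus\cC_-$ in $\cC$ is
a quasi-isomorphism.
On the line $\tilde\lambda=1$,
the map $m$ on the terms $\cK^{i0}$ gives a quasi-isomorphism $\cK\to\cC$.
By Lemma \ref{lattice} (1) it sends $\cN_\pm$ into $\cC_\pm$.
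Hence, compatibly with the conjugation,
\begin{equation}\label{side}
\cQ|_{\tilde\lambda=1}\simeq\cQ_+\oplus\cQ_-\oplus\cC_0,
\end{equation}
where $\cQ_\pm$ is the cone of $\cN_\pm\to\cC_\pm$.
In the same way, on the line $\lambda=1$,
the map $\tilde m$ gives a quasi-isomorphism from $\cK$ to
the complex $\tilde\cC$ of $S$, and
\begin{equation}\label{side2}
\cQ|_{\lambda=1}\simeq\tilde\cQ_+\oplus\tilde\cQ_-\oplus\tilde\cC_0.
\end{equation}

\begin{lemma}\label{plus}
Suppose that $\det(\id-A)$ and $\det(\id-B)$ are nonzero.
At the point $\lambda=\tilde\lambda=1$,
the subspaces $H_*(\cC_+)$ and $H_*(\tilde\cC_+)$ of $H_*(\cK)$ coincide.
\end{lemma}
\begin{proof}
At this point $\cC_0$ and $\tilde\cC_0$ are acyclic.
So each of the two subspaces is complementary to its conjugate,
and it suffices to prove $H_*(\tilde\cC_+)\subset H_*(\cC_+\oplus\cC_0)$.
Take $P$, $x_k$, $y_k$ from Lemma \ref{lattice} (4).
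The space $E=\{y\in Y\mid yP\subset\Lambda_+\}$ is
a $\Lambda_+$-$\tilde\Lambda_+$-bimodule containing the $y_k$,
and $m(E\otimes P)\subset\Lambda_+$.

For $z\in\tilde J_+$ put $w=\sum_ky_k\otimes zx_k\in E\otimes P$.
Then $\tilde m(w)=z$ and $m(w)\in\Lambda_+$.
This proves the inclusion in degree zero.

In degree one, suppose in addition that $\tilde Tz=z$.
Then $\xi=(1-\tilde\cT)w$ lies in $E\otimes P$ and $\tilde m(\xi)=0$.
Let $\equiv$ denote congruence modulo $(1-\cT)(E\otimes P)$,
and let $y\in E$, $x\in P$.
Applying $1-\cT$ to $p_vy\otimes xp_{v'}$ ($v\neq v'$) and
to $s_ey\otimes x$, we obtain $ry\otimes x\equiv y\otimes xr$
for all $r\in\Lambda_+$.
Therefore
\[
y\otimes x=\sum_ky\otimes x_k(y_kx)\equiv\sum_ky_k(xy)\otimes x_k,
\]
and so $\xi\equiv\sum_ky_k\tilde m(\xi)\otimes x_k=0$.
Thus $\xi=-(1-\cT)w'$ for some $w'\in E\otimes P$.
The pair $(w',w)\in\cK^{10}\oplus\cK^{01}$ is a cycle.
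Its image in $\tilde\cC$ is $z$,
and its image in $\cC$ is $m(w')\in\Lambda_+$.
\end{proof}

\subsection{Orientations}

We recall from \cite{KM} that a perfect complex has a determinant line bundle.
It is functorial for quasi-isomorphisms and
compatible with direct sums and base change.
Over a field it is canonically the determinant of the homology.
Hence an orientation of the homology of $\cQ_\R$ at one point of $\R^2$
can be transported along a path.
The result does not depend on the path, because $\R^2$ is simply connected.
We need the following two rules for transport along a line
with parameter $\lambda$.
\begin{itemize}
\item[(a)] Suppose that the complex is, on this line,
the underlying real complex of a perfect complex over $\C[\lambda]$.
Then complex orientations of the homology are
transported to complex orientations.
Indeed, the isomorphism between the determinants of
a finite complex model and of its homology is built from
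exact sequences of complex vector spaces.
\item[(b)] Suppose that there is one more direct summand,
$\id-\lambda A^t:\R^\cV\to\R^\cV$, with $\det(\id-A)\neq0$.
Then the complex orientation at $\lambda=0$ is transported to
$\sgn\det(\id-A)$ times the complex orientation at $\lambda=1$.
Indeed, this summand is acyclic at both ends,
and the two resulting trivializations of its constant determinant line
differ by $\det(\id-A)^{\pm1}$.
\end{itemize}

\begin{theorem}\label{sign}
If there is a hermitian invertible $L_\C(A)$-$L_\C(B)$-bimodule, then
$\det(\id-A)=\det(\id-B)$.
\end{theorem}
\begin{proof}
The Bowen-Franks groups are isomorphic,
so the determinants have the same absolute value.
We may assume that it is nonzero.
A graded subspace of $H_*(\cQ)$ complementary to its conjugate is identified
with $H_*(\cQ_\R)$ by projection.
It thus defines a complex structure and an orientation on $H_*(\cQ_\R)$.
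Let
\[
\partial:H_*(\cQ)\to H_{*-1}(\cN_+)\oplus H_{*-1}(\cN_-)
\]
be the connecting map.

On the axes $\lambda=0$ and $\tilde\lambda=0$ the complex $\cK$ is acyclic.
So $\cQ$ is quasi-isomorphic there to a shift of $\cN_+\oplus\cN_-$,
and $\cQ_\R$ to the underlying real complex of a shift of $\cN_+$.
The latter is perfect, as a direct summand of a perfect complex.
By (a), the orientations defined by $\partial^{-1}H_*(\cN_+)$ at
$(0,0)$, $(0,1)$ and $(1,0)$ correspond under transport.
At $(0,1)$ the complex $\cC_+$ is acyclic, so this subspace is $H_*(\cQ_+)$.
At $(1,0)$ it is $H_*(\tilde\cQ_+)$.

Let $o$ and $\tilde o$ be the orientations at $(1,1)$ defined by
$H_*(\cQ_+)$ and $H_*(\tilde\cQ_+)$.
By \eqref{side} and (b),
transport from $(0,0)$ to $(1,1)$ through $(0,1)$ gives
$\sgn\det(\id-A)\cdot o$.
By \eqref{side2}, transport through $(1,0)$ gives
$\sgn\det(\id-B)\cdot\tilde o$.
These two orientations are equal.

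It remains to prove $o=\tilde o$.
At $(1,1)$, the long exact sequence of the cone $\cQ$ is
the direct sum of those of $\cQ_+$ and $\cQ_-$.
Hence $H_*(\cQ_+)\cap\Ker\partial$ is the image of $H_*(\cC_+)$,
and $\partial H_*(\cQ_+)=H_{*-1}(\cN_+)\cap\Ima\partial$.
The same holds for $\tilde\cQ_+$.
By Lemma \ref{plus},
the two complex structures on $H_*(\cQ_\R)$ preserve
the real form of $\Ker\partial$ and agree on it.
They also agree on the quotient.
So they define the same orientation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}

In this section $\G=\G_{A_1}\times\dots\times\G_{A_m}$ and
$\H=\G_{B_1}\times\dots\times\G_{B_n}$.

\begin{theorem}\label{anyfield}
Let $K$ be any field, with algebraic closure $\bar K$.
Suppose that $K[\G]$ and $K[\H]$ are isomorphic as rings.
Then $m=n$, and there are a permutation $\sigma$ and
Morita equivalences between $L_{\bar K}(A_i)$ and $L_{\bar K}(B_{\sigma(i)})$
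such that the induced isomorphisms
$\phi_i:\BF(A_i^t)\to\BF(B_{\sigma(i)}^t)$ satisfy \eqref{unit}.
In particular, $|\det(\id-A_i)|=|\det(\id-B_{\sigma(i)})|$.
\end{theorem}
\begin{proof}
The isomorphism restricts to an automorphism of the center $K$.
Applying the inverse of this automorphism to the values of functions,
we may assume that the isomorphism is $K$-linear.
Extending scalars, we obtain an isomorphism
from $\sR=\bar K[\G]$ to $\sS=\bar K[\H]$.
It makes $X=\sS$ an invertible $\sR$-$\sS$-bimodule.
Let $\sigma$ and $Y_i$ be as in Theorem \ref{split},
and let $\phi_i$ be induced by $-\otimes_{R_i}Y_i$.
Then $\phi_i(u_{A_i})=[Y_i]$.
Since $Y_1\otimes\dots\otimes Y_n$ is a free right $\sS$-module of rank one,
the two sides of \eqref{unit} have the same image in $K_0(\sS)$.
They are equal by Lemma \ref{Kinj}.
\end{proof}

Combining this with Theorem \ref{Matui}, we get the following.
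It applies, for example,
to the groupoids of all the higher dimensional Thompson groups $nV_{k,r}$.

\begin{corollary}
Suppose that the numbers $\det(\id-A_i)$ and $\det(\id-B_j)$ are
all nonpositive or all nonnegative.
Then, for any field $K$,
the rings $K[\G]$ and $K[\H]$ are isomorphic if and only if $\G\cong\H$.
\end{corollary}

\begin{remark}
Condition \eqref{unit} is not a consequence of
the Morita classes of the factors and
the pointed group $\bigotimes_i\BF(A_i^t)$.
Let $G_1=\Z\oplus\Z_2$ and $G_2=\Z\oplus\Z_6$.
Let $f_i\in G_i$ generate the summand $\Z$,
and let $t_i\in G_i$ be the element of order two.
By \cite[Lemma 3.7]{MM14} we can choose $A_i$ and $B_i$
with Bowen-Franks group $G_i$ such that
\[
(u_{A_1},u_{A_2})=(t_1,f_2),\qquad(u_{B_1},u_{B_2})=(f_1,t_2).
\]
All four determinants vanish,
so $\G_{A_i}$ is Morita equivalent to $\G_{B_i}$.
An automorphism of $G_1\otimes G_2\cong\Z\oplus\Z_2^3\oplus\Z_3$ carries
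$t_1\otimes f_2$ to $f_1\otimes t_2$.
However, $G_1\not\cong G_2$, every automorphism of $G_1$ fixes $t_1$,
and $f_1\otimes t_2\notin t_1\otimes G_2$.
Hence $K[\G]\not\cong K[\H]$ for every field $K$.
\end{remark}

\begin{theorem}\label{star}
The following conditions are equivalent.
\begin{enumerate}
\item The $*$-algebras $\C[\G]$ and $\C[\H]$ are isomorphic.
\item The \'etale groupoids $\G$ and $\H$ are isomorphic.
\item The groups $[[\G]]$ and $[[\H]]$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (2) and (3) is \cite[Theorem 3.10]{M15},
and (2) clearly implies (1).
Assume (1), and take $\sigma$, $Y_i$ and $\phi_i$
as in the proof of Theorem \ref{anyfield}.
By Theorems \ref{Matui} and \ref{sign},
it suffices to show that each $Y=Y_i$ is hermitian.

Put $R=L_\C(A_i)$ and $S=L_\C(B_{\sigma(i)})$.
Write $\sS=S\otimes S'$ and identify the bimodule $\sS$ with $Y\otimes Y'$.
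Fix a nonzero $\xi\in Y'$ and a $*$-preserving linear functional $\omega$ on $S'$.
For $y,z\in Y$ define
\[
\langle y,z\rangle
=(\id\otimes\omega)\bigl((y\otimes\xi)^*(z\otimes\xi)\bigr)\in S.
\]
Since the given isomorphism preserves the involutions, we have
\[
\langle y,zs\rangle=\langle y,z\rangle s,\qquad
\langle y,z\rangle^*=\langle z,y\rangle,\qquad
\langle ry,z\rangle=\langle y,r^*z\rangle
\]
for $r\in R$ and $s\in S$.
As $x^*x\neq0$ for every nonzero $x\in\sS$,
we can choose $\omega$ so that this form is nonzero.
It then defines a nonzero bimodule map
from the conjugate of $Y$ to $\Hom_S(Y,S)$.
Both bimodules are simple, so the map is bijective.
Therefore every element of $\End_S(Y\oplus S)$ has a unique adjoint
for the form
$\langle(y,s),(z,s')\rangle=\langle y,z\rangle+s^*s'$.
Taking adjoints is an involution which extends those of $R$ and $S$.
\end{proof}

By extension of scalars, Theorem \ref{star} remains true
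when $\C$ is replaced by any unital subring closed under complex conjugation.

\begin{remark}
One would like to know whether a ring isomorphism $K[\G]\cong K[\H]$
always implies $\G\cong\H$.
We have not proved this.
By Theorem \ref{anyfield} it holds for all $n$ as soon as
$\det(\id-A)$ is a Morita invariant of the single algebra $L_{\bar K}(A)$.
That question includes the open problem of whether
the Leavitt algebra $L_K([2])$ is isomorphic to its Cuntz splice
(see \cite{ALPS,Kh}).
In Section 4 the involution supplies the real structure on $\cQ$,
and we have no substitute for it.
\end{remark}

\end{document}
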